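\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mP}{{\mathbb P}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\Rd}{{\mathbb R}^d}
\newcommand{\Zd}{\mZ^d}
\newcommand{\Zp}{\mZ_+}
\newcommand{\pc}{p_{\rm c}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\sss}{\scriptscriptstyle}
\newcommand{\phim}{\varphi_p^{\sss(m)}}
\newcommand{\psim}{\psi_p^{\sss(m)}}

\title{A short proof of the limit theorem\\
for long-range oriented percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Sakai showed that, for spread-out long-range oriented percolation with
index $\alpha>0$ in dimensions $d>2(\alpha\wedge2)$, the rescaled and
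normalized two-point function has the limiting Fourier transform
$e^{-C|k|^{\alpha\wedge2}}$, with a constant $C$ whose formula changes at
$\alpha=2$.  We reprove this theorem in full, without fractional moments in
either space or time and without any new diagrammatic estimate.  The main point
is that the usual cosine-weighted bubble, known to be of order $1-\hat D(k)$
for the step distribution $D$, is of strictly smaller order when $\alpha\le2$.
This follows from the density of trigonometric polynomials in $L^3$.
\end{abstract}

\section{Introduction and the main result}
Fix $\alpha>0$.  Let $h$ be a bounded, piecewise continuous, $\Zd$-symmetric
probability density on $\Rd$ such that $|x|^{d+\alpha}h(x)$ stays between two
positive constants for large $|x|$.  For $L\ge1$, put
\[
D(x)=\frac{h(x/L)}{\sum_{y\in\Zd}h(y/L)},\qquad
\hat D(k)=\sum_{x\in\Zd}e^{ik\cdot x}D(x),\qquad \lambda=L^{-d}.
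\]
In long-range oriented percolation on $\Zd\times\Zp$, the bonds
$((x,n),(y,n+1))$ are occupied independently, with probabilities $pD(y-x)$.  We
write $(y,s)\to(x,n)$ when an oriented path of occupied bonds, possibly of
length zero, leads from $(y,s)$ to $(x,n)$.  The two-point function and its
spatial Fourier transform are
\[
\varphi_p(x,n)=\mP_p\big((o,0)\to(x,n)\big),\qquad
Z_p(k;n)=\sum_{x\in\Zd}e^{ik\cdot x}\varphi_p(x,n).
\]
Let $\pc=\sup\{p:\sum_nZ_p(0;n)<\infty\}$, and let $m_p$ be the radius of
convergence of $\sum_nZ_p(0;n)m^n$.

As in \cite{csI,csII}, we assume that for some $v_\alpha\in(0,\infty)$,
\begin{equation}\label{eq:valpha}
1-\hat D(k)\underset{k\to0}\sim
\begin{cases}
v_\alpha|k|^{\alpha\wedge2}&(\alpha\ne2),\\
v_2|k|^2\log\frac1{|k|}&(\alpha=2).
\end{cases}
\end{equation}
If $\alpha>2$, then $\sigma^2=\sum_x|x|^2D(x)$ is finite and
$v_\alpha=\sigma^2/(2d)$.  For $k\in\Rd$, set
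\begin{equation}\label{eq:kn}
k_n=k\times
\begin{cases}
(v_\alpha n)^{-1/(\alpha\wedge2)}&(\alpha\ne2),\\
(v_2n\log\sqrt n)^{-1/2}&(\alpha=2).
\end{cases}
\end{equation}
With this scaling, $n(1-\hat D(k_n))\to|k|^{\alpha\wedge2}$.

The lace expansion \cite[Sections~2.1 and 3.1]{csI} provides nonnegative
$\Zd$-symmetric coefficients $\pi_p^{\sss(N)}$ whose alternating sum
$\pi_p=\sum_{N\ge0}(-1)^N\pi_p^{\sss(N)}$ satisfies, for every $p$,
\begin{equation}\label{eq:lace}
\varphi_p=\pi_p+\pi_p*q_p*\varphi_p,\qquad q_p(x,n)=pD(x)\delta_{n,1}.
\end{equation}
Here $*$ is convolution in space and time.  Note that \eqref{eq:lace}
determines $\pi_p(\cdot,n)$ recursively in $n$, starting from
$\pi_p(x,0)=\delta_{x,o}$.  Our aim is a short proof of the following theorem.

\begin{theorem}[Chen and Sakai \cite{csII}]\label{thm:main}
Suppose that $\alpha>0$, $d>2(\alpha\wedge2)$ and $L\gg1$.  For all
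$p\in(0,\pc]$ and $k\in\Rd$,
\[
\lim_{n\to\infty}\frac{Z_p(k_n;n)}{Z_p(0;n)}=e^{-C|k|^{\alpha\wedge2}},
\]
where
\begin{equation}\label{eq:C}
C=\frac1{\displaystyle1+pm_p\sum_{(x,n)}n\,\pi_p(x,n)\,m_p^n}\times
\begin{cases}
\displaystyle1+\frac{pm_p}{\sigma^2}\sum_{(x,n)}|x|^2\pi_p(x,n)\,m_p^n
 &(\alpha>2),\\
1&(\alpha\le2).
\end{cases}
\end{equation}
Both sums converge absolutely, and $C=1+O(\lambda)$.
\end{theorem}

Gaussian limits had been obtained earlier by Nguyen and Yang \cite{ny95} for
finite-range models, and by van der Hofstad and Slade \cite{hs02,hs03} for
$\alpha>2$ at $p=\pc$.  For general $\alpha$, Chen and Sakai first proved in
\cite{csI} that the lace expansion converges, and bounded the ratio in
Theorem~\ref{thm:main} asymptotically from above and below with two different
constants.  They left the existence of the limit open.  What was missing is the
limit, as $k\to0$, of the quantity
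\begin{equation}\label{eq:ratio}
\sum_{(x,n)}\frac{1-\cos(k\cdot x)}{1-\hat D(k)}\,\pi_p(x,n)\,m_p^n,
\end{equation}
which \cite{csI} only shows to be $O(\lambda)$.

In \cite{csII}, this limit is found by proving that $\pi_p$ has a finite
spatial moment of order $\alpha\wedge2+\delta$, with $\delta>0$ unless
$\alpha=2$.  That proof sets up diagrammatic bounds with two weighted lines,
represents each fractional power as an integral, and estimates the four
resulting families of singular integrals.  The passage from generating
functions to $Z_p(k;n)$ rests on a second fractional-moment estimate, in time,
and a Tauberian theorem.  Heydenreich \cite{h11} adapted the same scheme to
self-avoiding walk.  Later pointwise bounds on long-range expansion
coefficients \cite{cs15,liu25} concern models without a time orientation.

The proof given here needs neither fractional-moment estimate.  It has three
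parts.
\begin{enumerate}[(a)]
\item For $\alpha>2$, the known bound on \eqref{eq:ratio} holds with $|\pi_p|$
in place of $\pi_p$.  Fatou's lemma turns it into a finite second moment, and
that is enough.
\item For $\alpha\le2$, the known diagrammatic estimate bounds \eqref{eq:ratio}
by a bubble with one weighted line.  We replace the unweighted line by a
finitely supported function, at a small cost in the $L^3$ norm of its Fourier
transform, and check that the weighted line tends to zero uniformly.
\item We extract $Z_p(k_n;n)$ from its generating function by expanding a
geometric series.  This needs only the first moment of $\pi_p$ in time.
\end{enumerate}
We use no result of \cite{csII}.  From \cite{csI} we use the estimates that
make up the convergence proof for the lace expansion, on which \cite{csII} also
relies, but not the Tauberian analysis.  Our argument is qualitative.  It does
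not recover the fractional moments themselves or the error bounds they yield.
These are not part of Theorem~\ref{thm:main}, but they have other uses, for
example in \cite{cs11}.

Some of the tools are borrowed.  Part (c) adapts the proof of the renewal
theorem by absolutely convergent power series, due to Erd\H{o}s, Feller and
Pollard \cite{efp49}.  The cosine-weighted Fourier bound behind (b) goes back
to \cite{bchss05}.  H\"older's inequality in Fourier space is a familiar device
in lace-expansion analysis; see \cite{ls23} for a systematic use.

Section~\ref{s:recap} states the results we take from \cite{csI}.
Section~\ref{s:thm} carries out (a) and (c), which reduces
Theorem~\ref{thm:main} to a key proposition for $\alpha\le2$.
Section~\ref{s:key} proves that proposition.

\section{Summary of known results on the lace expansion}\label{s:recap}
From now on, $d>2(\alpha\wedge2)$ and $L\gg1$.  The constants in $O(\cdot)$
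depend only on $d$, $\alpha$ and $h$.

Functions on $\Zd\times\Zp$ are extended by zero to $\mZ^{d+1}$.  For a
function $f$ on $\mZ^{d+1}$, let $\check f(x,n)=f(-x,-n)$ and
$\|f\|_\infty=\sup|f|$.  For $f\in\ell^2(\mZ^{d+1})$, let
\[
\hat f(l,\theta)=\sum_{(x,n)}f(x,n)\,e^{il\cdot x+in\theta},\qquad
(l,\theta)\in[-\pi,\pi]^{d+1},
\]
in the $L^2$ sense.  Integrals, and the norms $\|\cdot\|_r$ with $r<\infty$,
refer to the uniform probability measure on $[-\pi,\pi]^{d+1}$.  Convolution on
$\Zd$ is denoted by $\star$.  We also write
\begin{align*}
\phim(x,n)&=\varphi_p(x,n)\,m^n,&
\psim(x,n)&=(q_p*\varphi_p)(x,n)\,m^n,\\
c_k(x)&=1-\cos(k\cdot x),&
g(l,\theta)&=\frac1{|\theta|+1-\hat D(l)}.
\end{align*}

\begin{proposition}[\cite{csI}]\label{prp:known}
\begin{enumerate}[(i)]
\item $\|D^{\star n}\|_\infty\le O(\lambda)\,n^{-d/(\alpha\wedge2)}$ for
$n\ge1$.
\item $Z_p(0;n)\ge m_p^{-n}$ for $p>0$.  Moreover, $m_p>1$ for $p<\pc$, and
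$m_{\pc}=1$.
\item Let $0<p<\pc$, $1\le m<m_p$ and $\mu=1-1/\sum_{(x,n)}\phim(x,n)$.  Then
$pm\le2$ and, for all $k$, $l$ and $\theta$,
\begin{align}
\sum_{(x,n)}n\,|\pi_p(x,n)|\,m^n&\le O(\lambda),\label{eq:npi}\\
\sum_{(x,n)}c_k(x)\,|\pi_p(x,n)|\,m^n&\le O(\lambda)\big(1-\mu\hat D(k)\big),
 \label{eq:cpi}\\
\big|\widehat{\phim}(l,\theta)\big|&\le O(1)\,g(l,\theta),\label{eq:IR}\\
\big|\widehat{c_k\phim}(l,\theta)\big|&\le O(1)\big(1-\mu\hat D(k)\big)
 \!\!\sum_{-1\le i<i'\le1}\!\!g(l+ik,\theta)\,g(l+i'k,\theta).\label{eq:IR2}
\end{align}
\item For the same $p$ and $m$, and all $N\ge0$,
\begin{equation}\label{eq:diag}
\sum_{(x,n)}c_k(x)\,\pi_p^{\sss(N)}(x,n)\,m^n
 \le3(N+1)^2(1+2T)(2T)^{(N-1)\vee0}\,W(k),
\end{equation}
where the triangle $T$ and the weighted bubble $W(k)$ are
\[
T=\big\|\psim*\phim*\check\psi_p^{\sss(m)}\big\|_\infty,\qquad
W(k)=\big\|(c_k\psim)*\check\psi_p^{\sss(m)}\big\|_\infty.
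\]
\end{enumerate}
\end{proposition}

In the numbering of the arXiv version of \cite{csI}, item (i) is in
Proposition~1.1, and (ii) is in Section~1.2 and Corollary~1.3.  Item (iii) is
the outcome of the bootstrap in Section~2.2: \eqref{eq:npi}--\eqref{eq:cpi}
come from Proposition~2.1(i), and the other three bounds are the inequalities
$f_1,f_2,f_3\le2$ combined with the random-walk infrared bound stated there.
Item (iv) is the standard diagrammatic estimate, Proposition~3.3, in the form
proved in detail in \cite[Lemma~3]{s07}.  In those sources, only one line of
each diagram carries the factor $m^n$.  Since $m\ge1$, weighting all lines as
we do only weakens \eqref{eq:diag}.

Integrating over $\theta$ first and using $1-\hat D^2\le2(1-\hat D)$, we see
from (i) and $d>2(\alpha\wedge2)$ that, for $s=0,1$,
\begin{equation}\label{eq:g}
\int\hat D^{2s}g^3\le\int\frac{4\hat D^{2s}}{(1-\hat D^2)^2}
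 =4\sum_{n=0}^\infty(n+1)D^{\star(2n+2s)}(o)=O(\lambda^s).
\end{equation}

For the rest of the paper we fix $p\in(0,\pc]$ and set
\[
\kappa=pm_p,\qquad G(x,n)=\varphi_p(x,n)\,m_p^n,\qquad
\Pi(x,n)=\pi_p(x,n)\,m_p^n,
\]
and, for $k\in[-\pi,\pi]^d\setminus\{0\}$,
\[
w_k(x)=\frac{1-\cos(k\cdot x)}{1-\hat D(k)}.
\]
Sums without a range are over $(x,n)$.  We now move the above bounds to
$m=m_p$.  A limit of this kind is also taken in \cite[Section~2]{csII}.

\begin{lemma}\label{lmm:limit}
We have
\begin{equation}\label{eq:Pi}
\sum n|\Pi|\le O(\lambda),\qquad\sum w_k|\Pi|\le O(\lambda),\qquad
\kappa\sum\Pi=1,
\end{equation}
and hence $\kappa=1+O(\lambda)$.  Moreover, $G\in\ell^2(\mZ^{d+1})$,
$\|\hat G\|_3=O(1)$, and
\begin{equation}\label{eq:dual}
\|(w_kG)*f\|_\infty\le O(1)\,\|\hat f\|_3\qquad
\text{for every }f\in\ell^2(\mZ^{d+1}).
\end{equation}
\end{lemma}

\begin{proof}
If $p<\pc$, take $p_j=p$ and $1\le m_j\uparrow m_p$.  If $p=\pc$, take
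$p_j\uparrow\pc$ and $m_j=1$.  Proposition~\ref{prp:known}(iii) applies to each
pair $(p_j,m_j)$; write $G_j$ and $\mu_j$ for the corresponding $\phim$ and
$\mu$.  An occupied path has finitely many bonds, so $G_j\uparrow G$ pointwise.
Since $\sum G=\infty$ by Proposition~\ref{prp:known}(ii), we get $\mu_j\to1$.

As $Z_p(0;n)\le p^n<\infty$, the convergence
$\varphi_{p_j}(\cdot,n)\to\varphi_p(\cdot,n)$ holds in $\ell^1(\Zd)$.  By
\eqref{eq:lace} and induction on $n$, so does
$\pi_{p_j}(\cdot,n)\to\pi_p(\cdot,n)$.  The two bounds in \eqref{eq:Pi} now
follow from \eqref{eq:npi}--\eqref{eq:cpi} by Fatou's lemma.  For $0<z<1$,
\eqref{eq:lace} gives
\[
\Big(1-\kappa z\sum\Pi z^n\Big)\sum Gz^n=\sum\Pi z^n.
\]
As $z\uparrow1$, the right-hand side stays bounded and $\sum Gz^n\to\infty$.
Thus $\kappa\sum\Pi=1$.

By \eqref{eq:IR} and \eqref{eq:g}, $\|\hat G_j\|_2\le\|\hat G_j\|_3=O(1)$.
Parseval's identity and monotone convergence show that $G\in\ell^2$ and that
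$G_j\to G$ in $\ell^2$.  Hence a subsequence of $\hat G_j$ converges to
$\hat G$ almost everywhere, and $\|\hat G\|_3=O(1)$.  Finally, by
\eqref{eq:IR2} and H\"older's inequality,
\[
\|(c_kG_j)*f\|_\infty\le\int|\widehat{c_kG_j}|\,|\hat f|
 \le O(1)\big(1-\mu_j\hat D(k)\big)\|g\|_3^2\,\|\hat f\|_3.
\]
Letting $j\to\infty$ and dividing by $1-\hat D(k)$ gives \eqref{eq:dual}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} assuming a key proposition}
\label{s:thm}
The key proposition says that, when $D$ has infinite variance, the second bound
in \eqref{eq:Pi} improves to $o(1)$.

\begin{proposition}\label{prp:key}
If $\alpha\le2$, then $\displaystyle\lim_{k\to0}\sum w_k|\Pi|=0$.
\end{proposition}

We also need an elementary fact about power series.  Write $[z^j]F$ for the
coefficient of $z^j$ in $F$, and let $\cA$ be the Banach algebra of power
series with $\|F\|_\cA=\sum_{j\ge0}|[z^j]F|<\infty$.

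\begin{lemma}\label{lmm:series}
If $F_n\to F$ and $U_n\to U$ in $\cA$, then
\[
\lim_{n\to\infty}\,[z^n]\,\frac{F_n(z)}{1-z+U_n(z)/n}=F(1)\,e^{-U(1)}.
\]
\end{lemma}

\begin{proof}
Let $M$ bound all the norms $\|F_n\|_\cA$ and $\|U_n\|_\cA$, and let $n>2M$.
On $|z|\le\frac12$, the fraction equals the uniformly convergent series
$\sum_{r\ge0}(-n)^{-r}F_nU_n^r(1-z)^{-r-1}$.  Its $n$th coefficient is
therefore
\[
\sum_{r=0}^\infty(-1)^r\sum_{j=0}^n\frac1{n^r}\binom{n-j+r}{r}\,
 [z^j](F_nU_n^r).
\]
Fix $r$.  The weights $n^{-r}\binom{n-j+r}r$ are at most
$\prod_{i=1}^r(\frac1i+\frac1n)$, and they tend to $1/r!$ for each $j$.  Since
$F_nU_n^r\to FU^r$ in $\cA$, the inner sum tends to $F(1)U(1)^r/r!$.  Its
absolute value is at most $M\prod_{i=1}^r(\frac Mi+\frac12)$, which is summable
in $r$.  The claim follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming
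Proposition~\ref{prp:key}]
We first show that
\begin{equation}\label{eq:S}
\lim_{k\to0}\sum w_k\Pi=S,\qquad\text{where}\quad S=
\begin{cases}
\sigma^{-2}\sum|x|^2\Pi&(\alpha>2),\\
0&(\alpha\le2).
\end{cases}
\end{equation}
For $\alpha\le2$, this follows from Proposition~\ref{prp:key}.  Let $\alpha>2$.
As $k\to0$ along the $i$th coordinate axis, $w_k(x)\to d\,x_i^2/\sigma^2$.
Fatou's lemma and \eqref{eq:Pi}, summed over $i$, give
\[
\sigma^{-2}\sum|x|^2|\Pi|\le O(\lambda).
\]
For small $k$, the difference $w_k(x)-d\,(k\cdot x)^2/(\sigma^2|k|^2)$ is
bounded by a fixed multiple of $|x|^2$, and it tends to zero for each $x$.  Its
sum against $\Pi$ thus tends to zero by dominated convergence.  By symmetry,
$d\sum(k\cdot x)^2\Pi=|k|^2\sum|x|^2\Pi$, and \eqref{eq:S} follows.

Next we define
\begin{align*}
P_k(z)&=\sum\Pi(x,n)\,e^{ik\cdot x}z^n,\qquad
 \varepsilon_k=1-\kappa\hat D(k)P_k(1),\\
A_k(z)&=\kappa\hat D(k)\sum\Pi(x,n)\,e^{ik\cdot x}(1+z+\dots+z^n).
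\end{align*}
By \eqref{eq:lace},
\begin{equation}\label{eq:gf}
\sum_{n=0}^\infty Z_p(k;n)\,m_p^nz^n=\frac{P_k(z)}{1-\kappa\hat D(k)zP_k(z)}
 =\frac{P_k(z)}{(1-z)A_k(z)+\varepsilon_k}.
\end{equation}
Since $\sum(n+1)|\Pi|<\infty$, dominated convergence gives $P_k\to P_0$ and
$A_k\to A_0$ in $\cA$ as $k\to0$.  By \eqref{eq:Pi},
\[
\|A_0-1\|_\cA=O(\lambda),\qquad A_0(1)=1+\kappa\sum n\Pi,\qquad
P_0(1)=\frac1\kappa.
\]
In particular, $A_k$ is invertible in $\cA$ for small $k$, and
$1/A_k\to1/A_0$.  Also, $\varepsilon_0=0$, and for $k\ne0$ the symmetry of
$\Pi$ gives
\[
\varepsilon_k=\big(1-\hat D(k)\big)\Big(1+\kappa\hat D(k)\sum w_k\Pi\Big).
\]
Hence $n\varepsilon_{k_n}\to(1+\kappa S)|k|^{\alpha\wedge2}$ for every
$k\in\Rd$, by \eqref{eq:S}.

Now apply Lemma~\ref{lmm:series} to \eqref{eq:gf} at $k_n$, with
$F_n=P_{k_n}/A_{k_n}$ and $U_n=n\varepsilon_{k_n}/A_{k_n}$.  The result is
\[
\lim_{n\to\infty}m_p^nZ_p(k_n;n)=\frac1{\kappa A_0(1)}
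 \exp\bigg(-\frac{1+\kappa S}{A_0(1)}\,|k|^{\alpha\wedge2}\bigg).
\]
Dividing by the case $k=0$, we obtain the desired limit with
$C=(1+\kappa S)/A_0(1)$, which is \eqref{eq:C}.  We have seen that the sums in
\eqref{eq:C} converge absolutely, and that $S$ and $A_0(1)-1$ are $O(\lambda)$.
Thus $C=1+O(\lambda)$.
\end{proof}

\section{Proof of Proposition~\ref{prp:key}}\label{s:key}
In Section~\ref{ss:red}, we bound $\sum w_k|\Pi|$ by a bubble made of the two
lines $w_kG$ and $G$.  In Section~\ref{ss:line}, we show that the first line
tends to zero uniformly; this is the only step that uses $\alpha\le2$.  In
Section~\ref{ss:bubble}, we deduce the same for the bubble.

\subsection{Reduction to the weighted bubble}\label{ss:red}

\begin{lemma}\label{lmm:red}
For $k\ne0$, \ $\sum w_k|\Pi|\le O(1)\,\|(w_kG)*\check G\|_\infty$.
\end{lemma}

\begin{proof}
We first note that, for every value of $p$,
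\begin{equation}\label{eq:psi}
q_p*\varphi_p\le(1+p)\,\varphi_p.
\end{equation}
Indeed, fix $(x,n)$ with $n\ge1$, and let $X\in[0,p]$ be the sum of $pD(y)$
over those $y$ for which $(y,1)\to(x,n)$.  The mean of $X$ is
$(q_p*\varphi_p)(x,n)$.  Given all bonds except those leaving $(o,0)$, the
probability that $(o,0)\to(x,n)$ is at least
$1-e^{-X}\ge X/(1+X)\ge X/(1+p)$.  Taking expectations proves \eqref{eq:psi}.

Now use \eqref{eq:diag} at the pairs $(p_j,m_j)$ from the proof of
Lemma~\ref{lmm:limit}, for which $p_j\le p_jm_j\le2$.  By Fourier inversion,
\eqref{eq:IR} and \eqref{eq:g},
\[
T\le(p_jm_j)^2\int\hat D^2|\hat G_j|^3=O(\lambda).
\]
By \eqref{eq:psi} and $G_j\le G$, we have
$W(k)\le9\|(c_kG)*\check G\|_\infty$.  Since $\lambda$ is small, we may sum
\eqref{eq:diag} over $N$ to get
\[
\sum c_k|\pi_{p_j}|\,m_j^n\le O(1)\,\|(c_kG)*\check G\|_\infty.
\]
It remains to apply Fatou's lemma and divide by $1-\hat D(k)$.
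\end{proof}

\subsection{Bound on the weighted two-point function}\label{ss:line}

\begin{lemma}\label{lmm:line}
If $\alpha\le2$, then $\|w_kG\|_\infty\to0$ as $k\to0$.
\end{lemma}

\begin{proof}
Since $1-\cos t=\frac12|1-e^{it}|^2$, the triangle and Cauchy--Schwarz
inequalities give
\begin{equation}\label{eq:split}
w_k(y_1+\dots+y_r)\le r\sum_{i=1}^rw_k(y_i)\qquad(y_1,\dots,y_r\in\Zd).
\end{equation}
We treat large and small times separately.

An occupied path from $(o,0)$ to $(x,n)$ has a vertex at each time
$s\in\{0,\dots,n\}$, and the bonds before and after time $s$ are independent.
Thus $G(x,n)\le\sum_yG(y,s)\,G(x-y,n-s)$ for each $s$.  Summing over $s$ gives
the well-known inequality $(n+1)G\le G*G$ (compare \cite[Section~2]{s07}).  By
\eqref{eq:split} with $r=2$ and \eqref{eq:dual} with $f=G$,
\begin{equation}\label{eq:large}
w_k(x)\,G(x,n)\le\frac4{n+1}\,\|(w_kG)*G\|_\infty\le\frac{O(1)}{n+1},
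\end{equation}
uniformly in $k$ and $x$.

On the other hand, a union bound over paths gives
$G(x,n)\le\kappa^nD^{\star n}(x)$.  For $n\ge1$, \eqref{eq:split} with $r=n$
yields
\begin{equation}\label{eq:small}
w_k(x)\,G(x,n)\le\kappa^nn^2\big((w_kD)\star D^{\star(n-1)}\big)(x)
 \le\kappa^nn^2\,\|w_kD\|_\infty,
\end{equation}
while $w_k(x)G(x,0)=0$.  Let $\beta=2\wedge(d+\alpha)$.  Then $|x|^\beta D(x)$
is bounded and $1-\cos t\le2|t|^\beta$, so that
\[
\|w_kD\|_\infty\le\frac{2|k|^\beta}{1-\hat D(k)}\,\sup_x|x|^\beta D(x).
\]
By \eqref{eq:valpha}, this tends to zero as $k\to0$: for $\alpha<2$ because
$\beta>\alpha$, and for $\alpha=2$ because of the logarithm.

Using \eqref{eq:small} for $n<n_0$ and \eqref{eq:large} for $n\ge n_0$, we find
that $\limsup_{k\to0}\|w_kG\|_\infty\le O(1)/n_0$ for every $n_0\ge1$.
\end{proof}

\subsection{Bound on the weighted bubble}\label{ss:bubble}

\begin{proof}[Proof of Proposition~\ref{prp:key}]
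Let $\eta>0$.  By Lemma~\ref{lmm:limit}, the Fourier transform of $\check G$
lies in $L^3$, where the trigonometric polynomials are dense.  We can therefore
write $\check G=f_0+f_1$, with $f_0$ finitely supported, $f_1\in\ell^2$ and
$\|\hat f_1\|_3\le\eta$.  This decomposition does not depend on $k$.  Applying
\eqref{eq:dual} to $f_1$, we obtain
\[
\|(w_kG)*\check G\|_\infty\le\|w_kG\|_\infty\sum|f_0|+O(\eta).
\]
The first term vanishes as $k\to0$, by Lemma~\ref{lmm:line}.  Since $\eta$ is
arbitrary, the left-hand side tends to zero, and so does $\sum w_k|\Pi|$ by
Lemma~\ref{lmm:red}.  This proves Proposition~\ref{prp:key}, and with it
Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bchss05}
C.~Borgs, J.T.~Chayes, R.~van der Hofstad, G.~Slade and J.~Spencer.
Random subgraphs of finite graphs: II. The lace expansion and the triangle
condition.
\emph{Ann. Probab.} \textbf{33} (2005), 1886--1944.

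\bibitem{csI}
L.-C.~Chen and A.~Sakai.
Critical behavior and the limit distribution for long-range oriented
percolation.~I.
\emph{Probab. Theory Relat. Fields} \textbf{142} (2008), 151--188.
arXiv:math/0703455.

\bibitem{csII}
L.-C.~Chen and A.~Sakai.
Critical behavior and the limit distribution for long-range oriented
percolation.~II: Spatial correlation.
\emph{Probab. Theory Relat. Fields} \textbf{145} (2009), 435--458.
arXiv:0804.2039.

\bibitem{cs11}
L.-C.~Chen and A.~Sakai.
Asymptotic behavior of the gyration radius for long-range self-avoiding walk
and long-range oriented percolation.
\emph{Ann. Probab.} \textbf{39} (2011), 507--548.

\bibitem{cs15}
L.-C.~Chen and A.~Sakai.
Critical two-point functions for long-range statistical-mechanical models in
high dimensions.
\emph{Ann. Probab.} \textbf{43} (2015), 639--681.

\bibitem{efp49}
P.~Erd\H{o}s, W.~Feller and H.~Pollard.
A property of power series with positive coefficients.
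\emph{Bull. Amer. Math. Soc.} \textbf{55} (1949), 201--204.

\bibitem{h11}
M.~Heydenreich.
Long-range self-avoiding walk converges to $\alpha$-stable processes.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{47} (2011), 20--42.

\bibitem{hs02}
R.~van der Hofstad and G.~Slade.
A generalised inductive approach to the lace expansion.
\emph{Probab. Theory Relat. Fields} \textbf{122} (2002), 389--430.

\bibitem{hs03}
R.~van der Hofstad and G.~Slade.
Convergence of critical oriented percolation to super-Brownian motion above
$4+1$ dimensions.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{39} (2003), 413--485.

\bibitem{liu25}
Y.~Liu.
High-dimensional long-range statistical mechanical models have random walk
correlation functions.
arXiv:2502.12104.

\bibitem{ls23}
Y.~Liu and G.~Slade.
Gaussian deconvolution and the lace expansion for spread-out models.
arXiv:2310.07640.

\bibitem{ny95}
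B.G.~Nguyen and W.-S.~Yang.
Gaussian limit for critical oriented percolation in high dimensions.
\emph{J. Stat. Phys.} \textbf{78} (1995), 841--876.

\bibitem{s07}
A.~Sakai.
Diagrammatic bounds on the lace-expansion coefficients for oriented
percolation.
arXiv:0708.2897.

\end{thebibliography}

\end{document}
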